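\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Power improvements on product manifolds]
{Power Improvements of Spectral Cluster Estimates on Product Manifolds
at and below the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eigenfunctions, spectral clusters, product manifolds}
\subjclass[2010]{58J50, 35P15}

\begin{abstract}
Huang, Sogge and Taylor proved that improved $L^q$ spectral cluster estimates on a compact
manifold $Y$ pass to every product $X\times Y$ when $q$ is large. We extend this, for power
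improvements, to all $q>2$. In particular, a power gain at the critical exponent of $Y$ gives a
power gain at the critical exponent of $X\times Y$. When $Y$ is a torus or a product of two spheres
we find the optimal exponent throughout the critical and subcritical range. We also show that the
hypothesis on $Y$ cannot be dropped: in every dimension $d\ge3$ there is a smooth product whose
eigenfunctions admit no power gain anywhere in this range.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $n$ without boundary, and let
$P_M=\sqrt{-\Delta_M}$. The universal spectral cluster estimate of Sogge \cite{So88} is
\begin{equation}\label{univ}
\bigl\|\1_{[\la-1,\la+1]}(P_M)\bigr\|_{L^2\to L^q}\lesssim\la^{\alpha(q,n)},\qquad 2<q\le\infty,
\end{equation}
where
\begin{equation}
\alpha(q,n)=\max\Bigl(\frac{n-1}{2q^*},\ \frac n{q^*}-\frac12\Bigr),
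\qquad \frac1{q^*}=\frac12-\frac1q .
\end{equation}
The two expressions agree at the critical exponent $q_c(n)=\frac{2(n+1)}{n-1}$, where $q^*=n+1$.

We study products $X\times Y$ of compact manifolds of dimensions $d_X$ and $d_Y$, and we write
$d=d_X+d_Y$ and $P=P_{X\times Y}$. Huang, Sogge and Taylor \cite{HST} showed, under mild
regularity conditions, that an $L^2\to L^q$ bound for thin spectral windows on $Y$ implies the same
bound on $X\times Y$, multiplied by $\la^{\alpha(q,d_X)+1/2}$. This improves \eqref{univ} for large
$q$. As they point out, it gives no improvement for $2<q\le q_c(d)$.

Logarithmic gains are now known on all products. They are due to Canzani and Galkowski \cite{CG} for
$q>q_c(d)$, and to Zhang \cite{Zh} for $q\le q_c(d)$. Whether every product has a power gain for each
$q>2$ is posed as an open question in \cite[(1.13)]{Zh}; see also \cite[\S2]{HST} and \cite{IW}.

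We shall assume that $Y$ has a power gain at one exponent $p\in(2,\infty]$. That is, for some
$\sigma\in(0,1]$ and $\delta>0$,
\begin{equation}\label{hyp}
\bigl\|\1_{[\la-\la^{-\sigma},\la+\la^{-\sigma}]}(P_Y)\bigr\|_{L^2(Y)\to L^p(Y)}
\lesssim\la^{\alpha(p,d_Y)-\delta},\qquad\la\ge1 .
\end{equation}
Testing on eigenfunctions shows that $\delta\le\alpha(p,d_Y)$, and hence that $d_Y\ge2$. Our first
theorem transfers this gain in each of the three ranges of exponents.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $X$ be any compact manifold. Let $2<q<\infty$, and suppose that one of the
following holds:
\begin{enumerate}
\item[(i)] $p<q_c(d_Y)$ and $q<q_c(d)$;
\item[(ii)] $p=q_c(d_Y)$ and $q\le q_c(d)$;
\item[(iii)] $p>q_c(d_Y)$ and $q>q_c(d)$.
\end{enumerate}
Then for some $\delta'>0$,
\begin{equation}\label{concl}
\bigl\|\1_{[\la-\la^{-\sigma},\la+\la^{-\sigma}]}(P)\bigr\|_{L^2(X\times Y)\to L^q(X\times Y)}
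\lesssim\la^{\alpha(q,d)-\delta'} .
\end{equation}
If $\sigma=1$, one can take any
\begin{equation}\label{kappa}
\delta'<\kappa\,\frac{p^*}{q^*}\,\delta,\qquad
\kappa=\min\Bigl\{1,\ \frac{q^*-2}{p^*+d-3},\ \frac{q^*-d-1}{p^*-d_Y-1}\Bigr\},
\end{equation}
where the last entry is omitted in case {\rm(ii)}.
\end{theorem}

By Bernstein's inequality, a gain at $q_c(d)$ persists for all larger $q$. So a power gain at the
critical exponent of $Y$ gives one on $X\times Y$ for every $2<q\le\infty$.

The existence of a gain in case (iii) already follows from \cite{HST}. For eigenfunctions and
$q<q_c(d)$, a gain can also be derived from the Kakeya--Nikodym estimates of Blair and Sogge
\cite{BS}, which were recently sharpened by Liu and Xi \cite{LX} and by Qian \cite{Qi}. That gain is at
most $2\delta/q^*$, and it vanishes at $q_c(d)$. The new features of Theorem~\ref{main} are the critical
exponent and the rate $p^*\delta/q^*$. This rate holds when $q^*\ge p^*+d-1$, and we shall see
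that it is optimal.

For the main examples in \cite{HST} we obtain the optimal exponent for all $2<q\le q_c(d)$. With
$\sigma=1$, it is $\frac{d-2}{2q^*}$ on $X\times S^{d_1}\times S^{d_2}$ and $\frac{d-n}{2q^*}$ on
$X\times\mathbb T^n$. These are Corollary~\ref{spheres} and Theorem~\ref{tori}.

Our second theorem shows that some hypothesis on $Y$ is needed. It answers the question in \cite{Zh}
in the negative, even for single eigenfunctions.

\begin{theorem}\label{example}
For every $d_X\ge2$ there is a smooth metric on $X=S^1\times S^{d_X-1}$ with the following property.
Let $M$ be $X\times S^n$ with $n\ge1$, or $X^k$ with $k\ge2$, and let $d=\dim M$. Then $M$ has a sequence
of $L^2$-normalized eigenfunctions $e_\la$, $\la\to\infty$, such that
\[
\|e_\la\|_{L^q(M)}\ge\la^{\alpha(q,d)-o(1)}\qquad\text{for all }2<q\le q_c(d).
\]
\end{theorem}

We prove Theorem~\ref{main} in \S2, where we also apply the method to spheres. Theorem~\ref{example}
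is proved in \S3. In \S4 we treat tori and discuss optimality.

\section{Proof of the $L^q$ bounds and some applications}

Let $M=X\times Y$ and fix a small $\e>0$. We write $A\lessapprox B$ if $A\le C_\e\la^{C\e}B$, with $C$
independent of $\e$. Terms that are $O(\la^{-N})$ for every $N$ are called negligible.
Theorem~\ref{main} will follow from a refinement of \eqref{univ} in terms of a mixed norm.

\begin{proposition}\label{mixed}
Let $u$ have $P$-spectrum in $[\la-1,\la+1]$, with $\|u\|_2\le1$. Suppose that $K\ge1$ and that
\begin{equation}\label{K}
\|\phi(P)u\|_{L^p(Y;L^2(X))}\le K\sup|\phi|\quad\text{for all bounded }\phi .
\end{equation}
Let $2<q<\infty$ and $0\le\kappa\le1$, with $\kappa(p^*+d-3)\le q^*-2$. Put
$e=q^*-d-1-\kappa(p^*-d_Y-1)$. Then
\begin{equation}\label{mixedbd}
\|u\|_q^{q^*}\lessapprox\la^{\frac{d-1}2}\bigl(\la^{-\frac{d_Y-1}2}K^{p^*}\bigr)^\kappa
\max(1,\la^{-e/2}).
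\end{equation}
\end{proposition}

We shall treat each level set of $u$ with wave packets whose length depends on the level.
Two standard facts are needed. Fix $r_0>0$ small. Let $\la^{-1+4\e}\le\rho\le r_0$, and let $b$ lie in a
bounded subset of $C_0^\infty(\pm[\frac12,2])$. Then, up to a negligible error that we discard,
$\int b(t/\rho)e^{it(\la-P)}dt$ has kernel
\begin{equation}\label{kernel}
(\la/\rho)^{\frac{d-1}2}e^{\pm i\la d_g(z,z')}a(z,z'),\qquad|\nabla^ja|\lesssim\rho^{-j},
\end{equation}
with $a$ supported where $\rho/4\le d_g\le4\rho$. This is the rescaled form of
\cite[Lemma 5.1.3]{Sobook}.

Next, on any compact manifold, a function $\psi$ with spectrum in an interval of length $\ell$ satisfies
\begin{equation}\label{ball}
\|\psi\|^2_{L^2(B_\rho)}\lesssim\rho\,(1+\ell)\|\psi\|_2^2
\end{equation}
on every ball $B_\rho$ of radius $\rho$. For unit intervals and radii above the wavelength see
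\cite{So16}. For smaller radii use \eqref{univ} with $q=\infty$, and for longer intervals use the
Cauchy--Schwarz inequality.

Now let $\la^{-1+4\e}\le r\le r_0$. Fix $b\ge0$ in $C_0^\infty([\frac12,2])$ with integral one, and put
\[
w=(r/\la)^{1/2},\qquad T=r^{-1}\int b(t/r)e^{it(\la-P)}dt .
\]
The multiplier defining $T$ has modulus at least $\frac12$ on $[\la-1,\la+1]$. So we can write $u=Tf$,
where $f=\phi(P)u$ and $|\phi|\le2$.

Choose a maximal $w$-separated set $\{z_i\}\subset M$ and real $\chi_i\in C_0^\infty(B(z_i,2w))$ with
$\sum\chi_i^2=1$ and $|\nabla^j\chi_i|\lesssim w^{-j}$. In the coordinates $z=\exp_{z_i}(wv)$, write
the volume element as $w^dJ_i(v)dv$. For $\zeta=(i,k)$ with $k\in\Z^d$, let
\[
\varphi_\zeta=(2\pi w)^{-d/2}J_i^{-1/2}\chi_i\,e^{ik\cdot v}.
\]
By Parseval's theorem, $f=\sum\langle f,\varphi_\zeta\rangle\varphi_\zeta$ and
$\|f\|_2^2=\sum|\langle f,\varphi_\zeta\rangle|^2$.

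Let $\omega_i(z)$ be the unit vector at $z_i$ that points towards $z$. If $d_g(z,z_i)\gtrsim r$, then
\begin{equation}\label{taylor}
\la d_g(z,\exp_{z_i}wv)=\la d_g(z,z_i)-\la w\,\omega_i(z)\cdot v+O(1),
\end{equation}
and the remainder has bounded $v$-derivatives, since $\la w^2=r$. Integration by parts gives
\begin{equation}\label{packet}
|T\varphi_\zeta(z)|\lesssim_N r^{-1}w^{1-d/2}\langle k-\la w\,\omega_i(z)\rangle^{-N}.
\end{equation}
Accordingly we define
\[
\cT_\zeta=\{z:\ r/8\le d_g(z,z_i)\le8r,\ |k-\la w\,\omega_i(z)|\le\la^\e\},\qquad
\cM_c=\sum_\zeta|c_\zeta|^2\1_{\cT_\zeta},
\]
where $c=(c_\zeta)\in\ell^2$. Note that $|\cT_\zeta|\lessapprox rw^{d-1}$. We write $\cM$ for $\cM_c$ when
$c_\zeta=\langle f,\varphi_\zeta\rangle$.

We need three lemmas about these packets. In what follows $A$ is any fixed number, and $q_c=q_c(d)$.

\begin{lemma}\label{dec}
Let $U=T\sum c_\zeta\varphi_\zeta$.
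\begin{enumerate}
\item[(a)] Let $E\subset M$ and $\beta\ge\la^{-A}$. If $|E\cap\cT_\zeta|\le\beta rw^{d-1}$ whenever $c_\zeta\ne0$, then
$\|U\|^2_{L^2(E)}\lessapprox\beta^{\frac2{d+1}}\|c\|^2$.
\item[(b)] If $r=r_0$, then
$\|U\|_{q_c}^{q_c}\lessapprox\la\bigl(\sup\cM_c+\la^{-A}\|c\|^2\bigr)^{\frac2{d-1}}\|c\|^2$.
\end{enumerate}
\end{lemma}

This lemma is essentially known. Part (b) is a form of the refined decoupling inequality of
\cite{GIOW}, which was extended to manifolds in \cite{ILX}. Part (a) is a form of the weighted estimate
of Carbery, Iliopoulou and Wang \cite{CIW}, which was extended to manifolds in \cite{LX}. We include a
proof because we need these particular packets, uniformly in $r$.

\begin{lemma}\label{far}
Let $\Pi=\sum\langle\,\cdot\,,\varphi_\zeta\rangle\varphi_\zeta$, summed over any set of indices. Then
\[
\|\1_{[\la-1,\la+1]}(P)\Pi T^*F\|_2^2\lesssim r\|\Pi T^*F\|_2^2+w^{1-d}\|F\|_1^2 .
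\]
\end{lemma}

\begin{lemma}\label{prop}
Let $\Omega'$ be the $\la^\e w$-neighborhood of a set $\Omega\subset M$. Let $\mathbb W$ be a set of indices
with $|k|\approx\la w$. Suppose that for each $\zeta\in\mathbb W$ the geodesic
$\gamma_\zeta(t)=\exp_{z_i}(tk/|k|)$, $0\le t\le10r$, spends time at least $\tau$ in $\Omega$. Then
\[
\tau\sum_{\zeta\in\mathbb W}|\langle f,\varphi_\zeta\rangle|^2
\lesssim\int_0^{10r}\|e^{-itP}f\|^2_{L^2(\Omega')}\,dt+O(\la^{-N}).
\]
\end{lemma}

If $z\in\cT_\zeta$, then $\gamma_\zeta$ passes within $C\la^\e w$ of $z$. So Lemma~\ref{prop} with $\tau=w$ gives
\begin{equation}\label{Mbd}
\cM(z)\lesssim w^{-1}\int_0^{10r}\|e^{-itP}f\|^2_{L^2(B(z,C\la^\e w))}\,dt+O(\la^{-N}).
\end{equation}

We postpone the proofs of the lemmas and first deduce the theorem. The main step is a level set
estimate, whose point is the factor $r$. Its proof adapts the weak-type argument of
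Bourgain \cite{Bo}, which was used for critical eigenfunction bounds in \cite{So17}.

\begin{proposition}\label{level}
Let $t,H\ge1$ and $|E|\ge\la^{-A}$. Suppose that $|u|\ge t$ and $\cM\le Hrw^{d-1}$ on $E$.
If either $r=r_0$ or $t^2\ge\la^\e w^{1-d}$, then
\[
t^2|E|\lessapprox r\min(1,H/t^2)^{\frac2{d-1}} .
\]
\end{proposition}

\begin{proof}
Sort the indices by the dyadic size $\beta\lessapprox1$ of $|E\cap\cT_\zeta|/(rw^{d-1})$. By
Lemma~\ref{dec}(a), those with $\beta$ below a large negative power of $\la$ contribute less than
$t|E|/2$ to $\int_E|u|$. So there are a class $\beta$, with associated operator $\Pi$, and a function $F$
with $|F|=\1_E$, such that
\begin{equation}\label{pigeon}
t|E|\lesssim\log\la\;|\langle T\Pi f,F\rangle| .
\end{equation}
Integrating $\cM$ over $E$ shows that $\sum|\langle f,\varphi_\zeta\rangle|^2\lesssim H|E|/\beta$, the sum being
over this class. Thus \eqref{pigeon} and Lemma~\ref{dec}(a) give
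$t^2|E|\lessapprox\beta^{\frac2{d+1}-1}H|E|$. It follows that
\[
\beta^{\frac2{d+1}}\lessapprox\min(1,H/t^2)^{\frac2{d-1}} .
\]
It remains to show that $t^2|E|\lessapprox r\beta^{\frac2{d+1}}$. By Lemma~\ref{dec}(a) and duality,
$\|\Pi T^*F\|_2^2\lessapprox\beta^{\frac2{d+1}}|E|$. With \eqref{pigeon}, this settles the case $r=r_0$.
In the other case, \eqref{pigeon} and Lemma~\ref{far} give
\[
t^2|E|^2\lesssim(\log\la)^2\bigl(r\|\Pi T^*F\|_2^2+w^{1-d}|E|^2\bigr),
\]
and the last term can be absorbed on the left.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixed}]
The right side of \eqref{mixedbd} is at least one. So it suffices to consider the sets
$E_t=\{t\le|u|<2t\}$ with $1\le t\lesssim\la^{(d-1)/2}$ and $|E_t|\ge\la^{-qd}$. Put
\[
m=t^2|E_t|\le1,\qquad r=\min\bigl(r_0,\ \la^{1+5\e}t^{-\frac4{d-1}}\bigr).
\]
This $r$ is admissible in Proposition~\ref{level}, and
\begin{equation}\label{first}
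t^2\lessapprox(\la/r)^{\frac{d-1}2}.
\end{equation}

Let $G(y)$ be the average of $\|e^{-isP}f(\cdot,y')\|^2_{L^2(X)}$ over $0\le s\le10r$ and
$y'\in B(y,C\la^\e w)$. Then $\|G\|_{p/2}\lesssim K^2$ by \eqref{K}. By \eqref{Mbd},
$\cM(x,y)\lessapprox rw^{d_Y-1}G(y)$ up to a negligible error.

Let $H_0=C_0K^{p^*}m^{1-p^*/2}$, with $C_0$ large. By the inequalities of H\"older and Chebyshev,
\[
\int_{X\times\{G>H_0\}}|u|^2\le CK^2(K^2/H_0)^{\frac p2-1}\le m/2 .
\]
(If $p=\infty$, the set $\{G>H_0\}$ is empty.) Hence $G\le H_0$ on at least half of $E_t$. We apply
Proposition~\ref{level} to this part of $E_t$, with $H=C_\e\la^{C\e}w^{-d_X}H_0$. It gives $m\lessapprox r$ and
$(m/r)^{\frac{d-1}2}t^2\lessapprox w^{-d_X}H_0$. The second bound can be rewritten as
\begin{equation}\label{second}
t^2\lessapprox\la^{\frac{d_X}2}K^{p^*}\,r^{-\frac{p^*+d_X-2}2}\,(m/r)^{-\frac{p^*+d-3}2}.
\end{equation}
Take the geometric mean of \eqref{first} and \eqref{second} with weights $1-\kappa$ and $\kappa$. Then
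\begin{align*}
\|u\|_{L^q(E_t)}^{q^*}&\approx t^2m^{\frac{q^*-2}2}\\
&\lessapprox\la^{\frac{d-1}2}\bigl(\la^{-\frac{d_Y-1}2}K^{p^*}\bigr)^\kappa\,
r^{\frac e2}\,(m/r)^{\frac{q^*-2-\kappa(p^*+d-3)}2}.
\end{align*}
The last exponent is nonnegative, and $\la^{-1}\le r\le1$. Summing over dyadic $t$ gives \eqref{mixedbd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ have spectrum in the window of \eqref{concl}, with $\|u\|_2=1$. Write
$u=\sum_je_j^X(x)\psi_j(y)$, where the $e_j^X$ are orthonormal eigenfunctions on $X$. Each $\psi_j$ involves
only frequencies $\nu\le\la+1$ for which $\nu^2$ lies in an interval of length $4\la^{1-\sigma}$.
By Minkowski's inequality,
\begin{equation}\label{mink}
\|u\|^2_{L^p(Y;L^2(X))}\le\sum_j\|\psi_j\|_{L^p(Y)}^2 .
\end{equation}
The same remarks apply to $\phi(P)u$.

If $\sigma=1$, the frequencies $\nu\ge1$ of each $\psi_j$ lie in $O(1)$ of the windows in \eqref{hyp}. So \eqref{K}
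holds with $K\approx\la^{\alpha(p,d_Y)-\delta}$. Take $\kappa$ as in \eqref{kappa}. Then $e\ge0$ in cases (i) and
(ii), and $e\le0$ in case (iii). In each case the right side of \eqref{mixedbd} is comparable to
$\la^{q^*\alpha(q,d)-\kappa p^*\delta}$, as required.

Now let $\sigma<1$, and put $\eta=\min(\delta,\sigma/2)$. Consider first the part of $u$ with
$\nu\ge\la^{1-\eta}$. Here each $\psi_j$ involves $O(\la^\eta)$ windows. So \eqref{K} holds with
$K\approx\la^{\alpha(p,d_Y)-\delta/2}$, and we obtain a gain as before.

Split the rest of $u$ into dyadic pieces $\nu\approx\theta\la$, with $\la^{-1/2}\le\theta\le\la^{-\eta}$. The
piece with $\theta=\la^{-1/2}$ is taken to include all lower frequencies. For a given piece, the spectrum
of $\psi_j$ lies in an interval of length $\ell\lesssim\la^{-\sigma}/\theta$, or $\ell\lesssim\la^{(1-\sigma)/2}$ for
the lowest piece. In both cases $\theta(1+\ell)\lesssim\la^{-\eta}$.

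Take $r=r_0$ and write the piece as $Tf$. Integration by parts in $y$ shows that we may ignore all
indices except those for which the $Y$-component of $k$ is $O(\la^\e\theta\la w)$. For these, the
projection of $\gamma_\zeta$ to $Y$ has speed $O(\la^\e\theta)$. If also $(x,y)\in\cT_\zeta$, then $\gamma_\zeta$ spends
time $\gtrsim w/\theta$ in $X\times B(y,C\la^\e w)$. Lemma~\ref{prop} and \eqref{ball} now give
\[
\cM\lessapprox(\theta/w)\cdot w(1+\ell)\lesssim\la^{-\eta}.
\]
By Lemma~\ref{dec}(b), the piece has $L^{q_c}$ norm $\lessapprox\la^{\alpha(q_c,d)-\eta/(d+1)}$.
Interpolation with $L^2$ gives a gain for $q<q_c$, and Bernstein's inequality gives one for $q>q_c$.
\end{proof}

We turn to the three lemmas. The first rests on the decoupling theorem of Bourgain and Demeter
\cite{BD}. It states that if the functions $\widehat F_j$ are supported in the $\varrho^2$-neighborhoods of
boundedly overlapping $\varrho$-caps of $S^{d-1}$, then for every $\e'>0$,
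\begin{equation}\label{BD}
\Bigl\|\sum F_j\Bigr\|_{L^{q_c}(\mathbb R^d)}\lesssim_{\e'}\varrho^{-\e'}
\Bigl(\sum\|F_j\|^2_{L^{q_c}(\mathbb R^d)}\Bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{dec}]
Dilate the metric by $1/r$. The dilated metrics have uniformly bounded geometry. We may thus take $r=1$,
with frequency $R=\la r\ge\la^{4\e}$ and $w=R^{-1/2}$. By a partition of unity, we may assume that the
amplitude of $T$ is supported in $z\in B$, and that all $z_i$ lie in $B'$. Here $B$ and $B'$ are balls of
small fixed radius at distance $\approx1$. By \eqref{packet} we may also assume that $|k|\le2R^{1/2}$.

Write $q=q_c$ and $s=\frac q2-1=\frac2{d-1}$, and fix $N_0$ large in terms of $A$, $d$ and $\e$. For a set $\tau$ of
indices, let $c_\tau$ be the restriction of $c$ to $\tau$, and put
\[
U_\tau=\sum_{\zeta\in\tau}c_\zeta T\varphi_\zeta,\quad
W_\tau=w^{1-d}\sum_{\zeta\in\tau}|c_\zeta|^2\langle k-R^{\frac12}\omega_i\rangle^{-N_0},\quad
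D_\tau=\int_B\frac{|U_\tau|^q}{W_\tau^s}.
\]
We ignore sets with $c_\tau=0$, and we omit the subscript for the full index set. We claim that
\begin{equation}\label{claim}
D\lessapprox\|c\|^2 .
\end{equation}
Since $W\le w^{1-d}(\cM_c+\la^{-\e N_0}\|c\|^2)$ on $B$, the claim implies (b). It also implies (a), because
then $\int_{E\cap B}W\lesssim\beta\|c\|^2$, while H\"older's inequality gives
$\int_E|U|^2\le D^{2/q}(\int_{E\cap B}W)^{2/(d+1)}$.

To prove \eqref{claim} we use the following case of H\"older's inequality:
\begin{equation}\label{hold}
\Bigl(\sum a_j^2\Bigr)^{q/2}\Bigl(\sum W_j\Bigr)^{-s}\le\sum a_j^qW_j^{-s}.
\end{equation}
Take polar coordinates about the center of $B$. A \emph{cell of size $\theta$} consists of the indices for
which the radial coordinate of $z_i$ lies in a given interval of length $w$, and its angular coordinates lie in a
given dyadic cube of side $\theta$. Let $\Lambda\approx R^\e$ be a power of two. We shall show that if
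$\Lambda^3w\le\theta\le1$, then
\begin{equation}\label{step}
D_\tau\lesssim R^{\e^2}\sum_{\tau'}D_{\tau'}+R^{-N}\|c_\tau\|^2,
\end{equation}
where $\tau$ has size $\theta$ and $\tau'$ runs over its subcells of size $\theta/\Lambda$.

This suffices. Indeed, there are $O(w^{-1})$ cells of size one, so $D\lesssim w^{-q/2}\sum D_\tau$ by
\eqref{hold} and the Cauchy--Schwarz inequality. After $O(1/\e)$ applications of \eqref{step} we reach
cells that contain $\lessapprox1$ points $z_i$. For these, \eqref{packet} gives $|U_\tau|^2\lessapprox wW_\tau$.
Hence $D_\tau\lessapprox w^{q/2}\int_BW_\tau\lesssim w^{q/2}\|c_\tau\|^2$, and \eqref{claim} follows.

For \eqref{step}, let $L=\Lambda^3/(R\theta^2)$, so that $L\le\Lambda^{-3}$ and $L\theta\le w$. Fix a point $z_\tau$
of the cell. Given $z_0\in B$, take normal coordinates $z=(z',z_d)$ at $z_0$ whose last axis points away from
$z_\tau$, and consider the box
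\[
\{|z'|\le L\theta,\ |z_d|\le L\}.
\]
These boxes are comparable to product boxes in polar coordinates about $z_\tau$. So we can cover $B$ by
boxes of this kind whose doubles have bounded overlap.

Let $y$ lie within $O(w)$ of a point of the cell, and let $\xi=\nabla_zd_g(z_0,y)\in S^{d-1}$. Then $|\xi'|\lesssim\theta$,
so the doubled box lies within $O(L\theta)$ of the line $\mathbb R\xi$. If $y=z_i$, then $\omega_i$ is constant on this
line. Since $R^{1/2}L\theta\le1$, each $W_{\tau'}$ is comparable to a constant on the doubled box.

By the Gauss lemma,
\[
d_g(z,y)=d_g(z_0,y)+z\cdot\xi+\mathcal R(z,y),
\]
where $\mathcal R$ is smooth and vanishes to second order on $\mathbb R\xi$. Since $R(L\theta)^2\le1$, the function
$R\mathcal R$ has bounded derivatives of all orders in the variables $z'/(L\theta)$ and $z_d/L$.

Let $\chi$ be a cutoff adapted to the doubled box and equal to one on the box. It follows that, up to
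$O(R^{-N})\|c_{\tau'}\|$ in $L^q$, the function $\chi U_{\tau'}$ has only frequencies $R\xi+\eta$ with $\xi$ coming from
$\tau'$ and
\[
|\eta'|\le\frac\Lambda{L\theta}=\frac{R\theta}{\Lambda^2},\qquad
|\eta_d|\le\frac\Lambda L=\frac{R\theta^2}{\Lambda^2}.
\]
After division by $R$, these frequencies lie within $O(\theta^2/\Lambda^2)$ of a cap of radius $O(\theta/\Lambda)$. The caps have
bounded overlap, because for fixed radial coordinate $\xi$ is a bi-Lipschitz function of the angular
coordinates of $y$. We apply \eqref{BD}, then \eqref{hold}, and sum over the boxes to obtain \eqref{step}.
The error terms are acceptable since $W_\tau\gtrsim R^{-N_0}\|c_\tau\|^2$ on $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{far}]
Choose a Schwartz function $\vartheta\ge\1_{[-1,1]}$ with $\widehat\vartheta$ supported in $[-r_0/2,r_0/2]$. A dyadic
decomposition in time gives
\[
\vartheta(\la-P)=\Theta_0+\sum_{\pm}\sum_{100r\le\rho\le r_0}\Theta^\pm_\rho .
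\]
Here $\|\Theta_0\|_{L^2\to L^2}\lesssim r$, and $\Theta_\rho^\pm$ has the kernel \eqref{kernel}. Since
$w^{1-d}=(\la/r)^{(d-1)/2}$, it suffices to bound the kernel of $T\Pi\Theta^\pm_\rho\Pi T^*$ by $C(\la/\rho)^{(d-1)/2}$.

By \eqref{taylor} and integration by parts,
\[
|\langle\Theta_\rho^\pm\varphi_{\zeta'},\varphi_\zeta\rangle|\lesssim(\la/\rho)^{\frac{d-1}2}w^d
\langle k\pm\la w\,\omega_i(z_{i'})\rangle^{-N}\langle k'\mp\la w\,\omega_{i'}(z_i)\rangle^{-N}.
\]
Combine this with \eqref{packet} and sum over $k$ and $k'$. The kernel at $(z,z')$ is then
\begin{equation}\label{sumii}
\lesssim(\la/\rho)^{\frac{d-1}2}(w/r)^2\sum_{i,i'}\langle\la w\,\theta_{ii'}\rangle^{-N},
\end{equation}
where $\theta_{ii'}=|\omega_i(z)\pm\omega_i(z_{i'})|+|\omega_{i'}(z')\mp\omega_{i'}(z_i)|$. The sum is over
$z_i\in B(z,5r)$ and $z_{i'}\in B(z',5r)$, and we may assume that $d_g(z,z')\approx\rho$.

Suppose that $\la w\,\theta_{ii'}\le\Lambda$, where $\Lambda\ge1$. Then $z$ and $z'$ lie within $C\Lambda w$ of the geodesic through $z_i$ and
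$z_{i'}$. Since $d_g(z,z')\approx\rho$, the points $z_i$ and $z_{i'}$ in turn lie within $C\Lambda w$ of the geodesic through
$z$ and $z'$. There are $O((\Lambda^{d-1}r/w)^2)$ such pairs. So the sum in \eqref{sumii} is $O((r/w)^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{prop}]
The Fourier transform of $\varphi_\zeta$ decays rapidly off the set $|\xi-k/w|\lesssim w^{-1}$. For $t\le10r$ and
$|\xi|\approx\la$, the phase of the Lax parametrix for $e^{-itP}$ has $\xi$-Hessian $O(r/\la)=O(w^2)$.
Integration by parts in $\xi$ therefore shows that $e^{-itP}\varphi_\zeta$ is negligible outside
$B(\gamma_\zeta(t),\la^\e w)$. So if $\gamma_\zeta(t)\in\Omega$, then
\[
\langle f,\varphi_\zeta\rangle=\langle e^{itP}\1_{\Omega'}e^{-itP}f,\varphi_\zeta\rangle+O(\la^{-N}).
\]
Sum the squares over these $\zeta$, use Parseval's identity, and integrate in $t$.
\end{proof}

\subsection*{Some applications}
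By \cite{HST}, a product of two round spheres satisfies \eqref{hyp} with $\sigma=1$ for every $p>2$.
Theorem~\ref{main} thus gives a power gain on $X\times S^{d_1}\times S^{d_2}$ for every $q>2$. In \cite{HST} this was
obtained for $q>q_c(d)$. In the remaining range, the lemmas give an exponent that we show in \S4 to be optimal.

\begin{corr}\label{spheres}
Let $X$ be any compact manifold, and let $Y=S^{d_1}\times S^{d_2}$ with $d_1,d_2\ge1$. Then for every $\e>0$,
\[
\bigl\|\1_{[\la-\la^{-1},\la+\la^{-1}]}(P)\bigr\|_{L^2\to L^q}\lesssim_\e
\la^{\frac{d-2}2(\frac12-\frac1q)+\e},\qquad2<q\le q_c(d).
\]
\end{corr}

\begin{proof}
A circle of radius $O(\la)$ centered at the origin contains $O(\la^\e)$ lattice points. So, as in \cite{HST}, each $\psi_j$ in
\eqref{mink} is a sum of $O(\la^\e)$ orthogonal terms, each of fixed degree on both spheres. Applying \eqref{ball} on
each sphere gives $\|\psi_j\|^2_{L^2(B_\rho)}\lessapprox\rho^2\|\psi_j\|_2^2$. With $r=r_0$, \eqref{Mbd} then gives
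$\cM\lessapprox\la^{-1/2}$. The case $q=q_c$ follows from Lemma~\ref{dec}(b), and the rest follows by interpolation with $L^2$.
\end{proof}

\section{Products with no power improvement}

To prove Theorem~\ref{example}, let $m=d_X-1$ and give $X=(\mathbb R/2\pi\Z)\times S^m$ the metric
\[
a(x)^m\,dx^2+a(x)\,g_{S^m},
\]
where $a$ is smooth, even and positive. Then $\Delta_X=a^{-m}\partial_x^2+a^{-1}\Delta_{S^m}$. The product of an even
function $\phi(x)$ and a spherical harmonic of degree $k$ is thus an eigenfunction of frequency $\mu$ exactly when
\begin{equation}\label{ode}
\phi''+a^{m-1}\bigl(\mu^2a-k(k+m-1)\bigr)\phi=0,\qquad\phi'(0)=\phi'(\pi)=0 .
\end{equation}

We shall make nearly $\mu^{1/2}$ such eigenfunctions concentrate at one place, and prescribe their eigenvalues
exactly. The concentration occurs at a minimum of $a$, as in the work of Colin de Verdi\`ere and Parisse on unstable
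equilibria \cite{CP}. A minimum also acts as a partial mirror. We use a row of such mirrors to adjust the
eigenvalues, an idea borrowed from dispersion compensation in optics \cite{GT}.

Given $a_*>0$, an integer $n\ge0$ and a large integer $\ell$, put $k_j=\lfloor a_*\ell\rfloor+j$. Define $\mu\approx\ell$ by
$a_*\mu^2=k_0(k_0+m-1)$. The eigenvalues to be prescribed are
\begin{equation}\label{muj}
\mu_j^2=\begin{cases}\mu^2+(2\ell+n-1)j-j^2,&n\ge1,\\ \mu^2+2\ell j,&n=0.\end{cases}
\end{equation}
For $(\mu_j,k_j)$, the equation in \eqref{ode} becomes $\phi''+Q_j\phi=0$, where
\[
Q_j=\mu_j^2V+e(j)a^{m-1},\qquad V=a^{m-1}(a-a_*),
\]
and $e(j)=a_*\mu_j^2-k_j(k_j+m-1)=O(|j|+|j|^2)$. The next proposition is one stage of the construction.

\begin{proposition}\label{stage}
Let $\mathcal A$ be a compact family of smooth positive functions on $[0,\pi]$. Suppose that they are all at most $a_0$, and
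equal to $a_0$ on $[0,x_0]$. Let $n\ge0$, $N\ge1$, $0<\eta<\frac1{10}$ and $\delta>0$. Then there is $a_*\in(a_0,a_0+\delta)$ such that, for all
large $\ell$, we can find
\begin{itemize}
\item a progression $\cJ=\{j\in D\Z:|j|\le\mu^{1/2-2\eta}\}$, with $D$ independent of $\ell$;
\item an interval $I$ of length $\mu^{-1/2-\eta}$, and a number $\delta'>0$;
\item smooth functions $h_c$, affine in $c\in[-1,1]^{\cJ}$ and supported in $[0,x_0)$, with $\|h_c\|_{C^N}\le\delta$, which all attain the same
positive maximum on a common interval $[0,x_1]$.
\end{itemize}
These have the following property. On the set of profiles
\[
a=a^\flat+h_c+h',\qquad a^\flat\in\mathcal A,\quad\|h'\|_{C^0}\le\delta',
\]
there are $C^0$-continuous functions $F_j(a)$, $j\in\cJ$, such that:
\begin{enumerate}
\item[(i)] $\pm F_j(a)>0$ when $c_j=\pm1$;
\item[(ii)] if $F_j(a)=0$, then \eqref{ode} for $(\mu_j,k_j)$ has a solution $\phi_j$ with $\|\phi_j\|_2\le1$ and $\phi_j\ge\mu^{1/4-\eta}$ on $I$.
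\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{example}]
Start from $a\equiv2$ and apply the proposition repeatedly. At stage $s$, let $\mathcal A$ consist of the profiles built so
far, and work on their common top plateau. Take $N=s$ and $\eta_s\to0$, and let $n_s$ assume every value infinitely often. Take
$\delta_s\le2^{-s}\min(1,\delta_1',\dots,\delta'_{s-1})$. Then
\[
a=2+\sum_sh^{(s)}_{c^{(s)}}
\]
extends to a smooth even function, and (i) and (ii) hold at every stage, for every choice of the parameters $c^{(s)}$.

The Poincar\'e--Miranda theorem says that continuous functions on a cube with the sign property (i) have a common zero. So we can
make all the $F_j$ of the first $S$ stages vanish. The product of all the cubes is compact, and $a\in C^0$ depends continuously on
the parameters. Hence one choice makes every $F_j$ of every stage vanish. We fix this $a$.

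Let $Z=\omega_1+i\omega_2$ on $S^m$ and $Z'=y_1+iy_2$ on $S^n$. At a stage with $n_s=n\ge1$, put
\[
u=\sum_{j\in\cJ}\phi_j(x)\,Z^{k_0+j}\,(Z')^{\ell-j}.
\]
By \eqref{muj}, this is an eigenfunction on $X\times S^n$ with $\la^2=\mu^2+\ell(\ell+n-1)$. The terms are orthogonal, so
$\|u\|_2\lesssim|\cJ|^{1/2}\mu^{-(d-3)/4}$.

Consider the set where $x\in I$, where $|Z|,|Z'|\ge1-\mu^{-1}$, and where $|\arg(Z/Z')|\le\mu^{-1/2}$. Its measure is
$\approx\mu^{-(d-1)/2-\eta}$. On this set the arguments of the terms agree up to $o(1)$, and so $|u|\gtrsim|\cJ|\mu^{1/4-\eta}$.
If $\ell$ was taken large enough, it follows that
\begin{equation}\label{lower}
\|u\|_q\ge\la^{\frac{d-1}2(\frac12-\frac1q)-C\eta}\|u\|_2,
\end{equation}
with $C$ depending only on $d$.

On $X^k$ we use the stages with $n_s=0$, and the eigenfunctions
\[
u=\sum_{j_1+\dots+j_k=0}\ \prod_{i=1}^k\phi_{j_i}(x_i)Z_i^{k_0+j_i},\qquad j_i\in\cJ,\quad\la^2=k\mu^2 .
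\]
There are $\approx|\cJ|^{k-1}$ orthogonal terms, each of norm $\lesssim\mu^{-k(m-1)/4}$. On the analogous set, of measure
$\approx\mu^{-(d-1)/2-k\eta}$, they have nearly equal arguments and moduli $\gtrsim\mu^{k/4-k\eta}$. This again gives \eqref{lower}.
Since $\eta_s\to0$, the theorem follows.
\end{proof}

It remains to prove Proposition~\ref{stage}. Fix an integer $K$ with $(2K+1)\eta\ge N+3$, and let $B=4K+2$. Choose
$a_0<a_*<a_1<a_2$, and a profile $a=a^\flat+h$ consisting of the following pieces, from left to right.
\begin{itemize}
\item A \emph{head}, on which $a$ equals $a_2$ near $0$ and then decreases to $a_1$.
\item Flat segments $S_0,\dots,S_B$ with $a=a_1$, of lengths $L_i\in[L,2L]$, separated by $B$ identical \emph{dips}.
In a dip, $a_*<a\le a_1$ except at one point. With that point as origin, $V=b^2x^2$ nearby, where $b>0$.
\item A \emph{tail}, on which $a$ decreases to $a_0$, crossing $a_*$ transversally, and then equals $a^\flat$.
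\end{itemize}
We first fix short shapes for $V$ and a small $L$, so that $h$ is supported in $[0,x_0)$. We then scale the heights down, so that
$\|h\|_{C^N}\le\delta/2$. Only the lengths $L_i$ will depend on $\ell$.

Call a function of $j$ \emph{small} if it is holomorphic for $|j|\le\mu^{1/2-\eta}$, is real for real $j$, and tends to zero uniformly as
$\ell\to\infty$. Call it a \emph{phase} if it is the sum of a real affine function and a small function. For example, $\mu_j$ is a phase, and
$e(j)/\mu=O(\mu^{-2\eta})$ is small.

On the flat segments $Q_j=\omega_j^2$, where $\omega_j\approx\mu$ is a phase with slope $\approx1$. There we describe a solution by the vector
$\mathbf v=(\phi,-\phi'/\omega_j)$. Crossing $S_i$ multiplies $\mathbf v$ by the rotation matrix $R(\omega_jL_i)$.
Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb R^2$.

\begin{lemma}\label{wkb}
There are phases $\sigma_0,\dots,\sigma_3$, a small matrix $\mathcal E$ and a fixed matrix $A=\operatorname{diag}(\tau,\tau^{-1})$, $\tau>1$,
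with the following properties for real $|j|\le\mu^{1/2-\eta}$. They do not depend on $a^\flat$ or on the $L_i$.
\begin{enumerate}
\item[(a)] Up to an angle $O(\mu^{-N-3})$, the solution with $\phi'(0)=0$ enters $S_0$ parallel to $R(\sigma_0)\mathbf e_1$, and the solution with
$\phi'(\pi)=0$ leaves $S_B$ parallel to $R(\sigma_1)\mathbf e_1$.
\item[(b)] Crossing a dip multiplies $\mathbf v$ by $R(\sigma_2)(A+\mathcal E)R(\sigma_3)+O(\mu^{-N-3})$.
\item[(c)] If $|\mathbf v|\lesssim1$, then $\int\phi^2\lesssim\log\mu$ over a dip. The same holds over the head and the tail for the respective solutions in {\rm(a)}.
\item[(d)] There is a fixed analytic $\Phi\not\equiv0$ such that a solution entering a dip with $\mathbf v=R(-\sigma_3)\mathbf e_1+o(1)$ equals
$\mu^{1/4}(\Phi(\sqrt{b\mu}\,x)+o(1))$ for $|x|\le\mu^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the part $|x|\ge x_*=\mu^{-1/2+\eta}$ of a dip, where $Q_j=\mu^2V(1+o(1))$. Define
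\[
\Omega_0=Q_j^{1/2},\qquad\Omega_{l+1}^2=Q_j+\Omega_l^{1/2}(\Omega_l^{-1/2})''.
\]
These functions are holomorphic in $j$, and they equal $\omega_j$ at the ends of the dip. By induction,
\[
|\partial_x^i(\Omega_{l+1}-\Omega_l)|\lesssim\mu|x|^{1-i}(\mu x^2)^{-2l-2}.
\]
Let $\Omega=\Omega_l$ with $l$ large, and let $\psi=\Omega^{1/2}\phi$. The equation becomes $(\psi'/\Omega)'=-(\Omega_{l+1}^2/\Omega)\psi$. So for real $j$
the vector $(\psi,-\psi'/\Omega)$ rotates through the angle $\int\Omega$, up to an error $O(\mu^{-N-3})$. On each side of the dip this angle is a phase, because
\[
\int\Omega\,dx=\mu_j\int V^{1/2}dx+O(\mu^{-2\eta}\log\mu).
\]
Also $\phi^2\lesssim|\mathbf v|^2/|x|$ in this region. The same argument applies to the head, where $V\approx1$.

For $|x|\le x_*$, put $\xi=\sqrt{b\mu}\,x$. The equation is then
\[
\phi_{\xi\xi}+\bigl(\xi^2+O(\mu^{-2\eta})\bigr)\phi=0,
\]
with holomorphic dependence on $j$. The solutions of $\Phi''+\xi^2\Phi=0$ are $O(\langle\xi\rangle^{-1/2})$, and
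\[
(|\xi|^{1/2}\Phi,-|\xi|^{-1/2}\Phi')=R(\pm\xi^2/2)\mathbf v_\pm+o(1),\qquad\xi\to\pm\infty .
\]
By variation of constants, the coefficients of $\phi$ in a fixed basis of these solutions change by a relative amount $O(\mu^{-2\eta}\log\mu)$.

The map $\mathbf v_-\mapsto\mathbf v_+$ has determinant one. It is not a rotation. Indeed, by the asymptotics of Bessel functions, the solution
\[
|\xi|^{1/2}\bigl(J_{-1/4}(\xi^2/2)+\operatorname{sgn}(\xi)J_{1/4}(\xi^2/2)\bigr)
\]
has $|\mathbf v_+|/|\mathbf v_-|=\cot(\pi/8)$. So the map equals $R(s)AR(s')$ for some constants $s$, $s'$ and $\tau>1$. Matching at $\pm x_*$ proves (b) and (d), and
(c) for the dips.

On the tail, $Q_j=\mu_j^2a^{m-1}(a-a_*+E)$, where $E=e(j)/\mu_j^2=O(\mu^{-1-2\eta})$. There is one simple turning point, and $Q_j<0$ to the right of it.
The solution with $\phi'(\pi)=0$ therefore satisfies $\phi\phi'\le0$ there. So at and to the left of the turning point it agrees with the recessive solution,
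up to an exponentially small error.

The uniform Airy expansion \cite[Chapter 11]{Ol} now gives $\int\phi^2\lesssim|\mathbf v|^2$. It also shows that the angle of $\mathbf v$ at the end of $S_B$ has a complete
asymptotic expansion $\sum_{l\ge-1}\mu_j^{-l}s_l(E)$, with smooth coefficients $s_l$. Truncating the sum, and replacing each $s_l$ by a Taylor polynomial of high degree, gives the phase $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stage}]
Let $F_j(a)$ be the angle, modulo $\pi$, of the solution with $\phi'(0)=0$ minus that of the solution with $\phi'(\pi)=0$. Both angles are those of $\mathbf v$ at the
right end of $S_0$. It will be small, and we take the representative near zero. It vanishes exactly when \eqref{ode} has a nonzero solution.

We first choose the $L_i$ so that
\begin{equation}\label{approx}
F_j(a^\flat+h)=O(\mu^{-N-3}),\qquad j\in\cJ .
\end{equation}
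The transfer matrices and their inverses are bounded. So by Lemma~\ref{wkb} it suffices to obtain this bound for
\begin{equation}\label{G}
G=\mathbf e_2^{\,t}\,R(\theta_B)(A+\mathcal E)R(\theta_{B-1})\cdots(A+\mathcal E)R(\theta_0)\,\mathbf e_1 .
\end{equation}
Here $\theta_i$ is $\omega_jL_i$ plus a phase that does not depend on the lengths.

Let $z=j/\mu^{1/2-\eta}$, and let $D$ be a large fixed integer. For $j\in D\Z$, the slope of $\theta_i$ matters only modulo $2\pi/D$, and we can prescribe it by choosing
$L_i$ in the middle of $[L,2L]$. Changing $L_i$ by $O(\mu^{-1})$ then prescribes the constant term modulo $2\pi$, and its other effects are small. So for any fixed
real affine functions $\theta_i^0(z)$, we can arrange that
\[
\theta_i\equiv\theta_i^0(z)+\text{small}\pmod{2\pi},\qquad j\in D\Z,
\]
with continuous dependence on the constant terms of the $\theta_i^0$. We use the right side to extend $G$ holomorphically to $|z|\le1$.

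Let $\beta_0=0$, and let $\beta_1,\dots,\beta_{2K}$ be the functions $lz$ and $lz+\pi/4$, for $1\le l\le K$. Let $t\in\mathbb R^{2K+1}$ be near zero. Since
$A^{-1}=R(\pi/2)AR(-\pi/2)$, we can choose the $\theta_i^0$ so that $G$ differs by a small function from
\[
G_0(z,t)=\mathbf e_2^{\,t}\,C_{2K}\cdots C_0\,\mathbf e_1,\qquad C_s=R(-\beta_s)A^{-1}R(t_s)AR(\beta_s).
\]
At $t=0$ every $C_s$ is the identity. Hence $G_0(z,0)=0$, and
\[
\partial_{t_s}G_0(z,0)=\tau^2\cos^2\beta_s+\tau^{-2}\sin^2\beta_s .
\]
Since $\tau>1$, these derivatives form a basis of the trigonometric polynomials in $2z$ of degree at most $K$. Such a polynomial is determined by its derivatives of order
at most $2K$ at zero. So the map
\[
t\mapsto\bigl(\partial_z^lG_0(0,t)\bigr)_{0\le l\le2K}
\]
is a local diffeomorphism of $\mathbb R^{2K+1}$ that fixes the origin.

By Cauchy's estimates, the corresponding map for $G$ is a continuous perturbation of size $o(1)$. By Brouwer's theorem it has a zero. For this $t$, the Schwarz lemma gives
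$|G|\lesssim|z|^{2K+1}$. Since $|z|\le\mu^{-\eta}$ on $\cJ$, we obtain \eqref{approx}.

Next we add a resonant perturbation that moves the $F_j$ almost independently. Fix $\chi\in C_0^\infty$ with integral one, supported in the initial part of $S_0$ of length $L$.
Let $\vartheta_j(x)=\omega_jx+\text{const}$ be the angle of $\mathbf v$ on $S_0$ for the solution with $\phi'(0)=0$. Put
\[
h_c=h+\mu^{-N-3}\chi\sum_{j\in\cJ}c_j\cos2\vartheta_j .
\]
The added term is $O(\mu^{-N-5/2})$ in $C^0$ and $o(1)$ in $C^N$. So $h_c$ has the required size and maximum.

Let $\dot Q_j$ be the resulting change in $Q_j$, and let $b_j\approx\mu^2$ be the value of $\partial Q_j/\partial a$ at $a_1$. The perturbed angle solves
\[
\vartheta'=\omega_j+\omega_j^{-1}\dot Q_j\cos^2\vartheta .
\]
Therefore $F_j$ changes by
\[
\frac{b_j}{\omega_j}\,\mu^{-N-3}\sum_{i\in\cJ}c_i\int\chi\cos2\vartheta_i\,\cos^2\vartheta_j\,dx+O(\mu^{-2N-3}).
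\]
We have $\omega_j\approx\mu$ and $|\omega_i-\omega_j|\gtrsim|i-j|$. So integration by parts shows that the sum is $c_j/4+O(D^{-2})+o(1)$. If $D$ is large and $c_j=\pm1$, the
change is thus $\approx\pm\mu^{-N-2}$. By \eqref{approx}, this proves (i) when $h'=0$.

For (ii), normalize the two one-sided solutions at the right end of $S_0$ so that their vectors have unit length and nearly agree. Let $\phi_j$ equal the first of them to the left
of this point, and the second to the right. It solves \eqref{ode} if $F_j=0$. By Lemma~\ref{wkb}(c), $\|\phi_j\|_2^2\lesssim\log\mu$.

Since $\beta_0=0$, Lemma~\ref{wkb}(d) applies in the first dip for every $j\in\cJ$. After a common change of sign and division by $C\sqrt{\log\mu}$, the bounds in (ii)
therefore hold with room to spare, on an interval $I$ in that dip.

Finally, for fixed $\ell$, both $F_j$ and the one-sided solutions depend continuously on $a\in C^0$. By compactness in $a^\flat$ and $c$, the strict inequalities persist for
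$\|h'\|_{C^0}\le\delta'$ if $\delta'$ is small enough.
\end{proof}

\section{Further results and remarks}

Let $\mathbb T^n=(S^1)^n$, with $n\ge2$. Bourgain and Demeter \cite{BD} proved that
\begin{equation}\label{disc}
\bigl\|\1_{[\la-\la^{-1},\la+\la^{-1}]}(P_{\mathbb T^n})\bigr\|_{L^2\to L^p}\lesssim_\e\la^\e,\qquad2\le p\le q_c(n).
\end{equation}
In \cite{HST} this was applied to $X\times\mathbb T^n$ for $q\ge\max(q_c(n),q_c(d_X))$. The method of \S2 covers the whole range $q\le q_c(d)$.

\begin{theorem}\label{tori}
Let $X$ be any compact manifold, and let $Y=\mathbb T^n$. Then for every $\e>0$,
\[
\bigl\|\1_{[\la-\la^{-1},\la+\la^{-1}]}(P)\bigr\|_{L^2\to L^q}\lesssim_\e
\la^{\frac{d_X}2(\frac12-\frac1q)+\e},\qquad2<q\le q_c(d).
\]
\end{theorem}

\begin{proof}
By interpolation we may take $q=q_c(d)$. Let $s=\frac q2-1$ and $r=r_0$, and write $u=Tf$ as in \S2. Split $f=\sum_Jf_J$ according to the cubes $J$ of side $1/w$ in
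the toral frequency. Each $f_J$ has spectrum in the same window as $u$. So \eqref{mink} and \eqref{disc} give
\begin{equation}\label{fJ}
\|f_J\|_{L^q(Y;L^2(X))}\lessapprox\|f_J\|_2 .
\end{equation}
The coefficient $\langle f_J,\varphi_\zeta\rangle$ is negligible unless the $Y$-component of $k/w$ lies within $\la^\e/w$ of $J$. We keep only these pairs $(J,\zeta)$. Each $\zeta$
then occurs with $\lessapprox1$ cubes.

Write $z_i=(x_i,y_i)$, and let $G_J(y)$ be the average of $\|f_J(\cdot,y')\|^2_{L^2(X)}$ over $B(y,5w)$. Sort the pairs $(J,\zeta)$ into $O(\log\la)$ classes, by the dyadic size $\Lambda$ of
$1+G_J(y_i)/\|f_J\|_2^2$. Fix a class, and let $c_\zeta=\sum_J\langle f_J,\varphi_\zeta\rangle$, summed over the pairs in it.

For each $J$, the union of the balls $B(y_i,2w)$ in the class has measure $\lessapprox\Lambda^{-q/2}$, by \eqref{fJ} and Chebyshev's inequality. H\"older's inequality and \eqref{fJ} then give
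$\|c\|^2\lessapprox\Lambda^{-s}$.

Now fix $z$ and $J$. The points $y_i$ for which $z\in\cT_\zeta$ lie within $C\la^\e w$ of a single line segment. They are thus covered by $\lessapprox w^{-1}$ balls of radius $w$. The
indices of the class lying over one such ball satisfy $\sum|\langle f_J,\varphi_\zeta\rangle|^2\lesssim w^n\Lambda\|f_J\|_2^2$. Summing over the balls and over $J$ gives $\cM_c\lessapprox w^{n-1}\Lambda$.

By Lemma~\ref{dec}(b), each class contributes $\lessapprox\la w^{(n-1)s}\approx\la^{d_Xs/2}$ to $\|u\|_q^q$. This is the asserted bound.
\end{proof}

For every $d_X\ge2$, the exponents in Corollary~\ref{spheres} and Theorem~\ref{tori} are attained by the manifold $X$ of Theorem~\ref{example}. For the torus, regard the
eigenfunctions on $X\times S^1$ as functions on $X\times\mathbb T^n$. For the spheres, multiply the eigenfunctions on $X\times S^{d_1}$ by a highest weight harmonic of degree
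$\lfloor\la\rfloor$ on $S^{d_2}$.

The torus also shows that $\kappa$ in \eqref{kappa} cannot be replaced by a number larger than one in cases (i) and (ii). Indeed, by \eqref{disc}, the hypothesis \eqref{hyp} holds
for every $\delta<\frac{n-1}{2p^*}$, while \eqref{concl} fails on this $X\times\mathbb T^n$ for every $\delta'>\frac{n-1}{2q^*}$.

\medskip
\noindent{\bf Remark.} For general $Y$, the rate \eqref{kappa} is thus optimal when $q^*\ge p^*+d-1$. At the two critical exponents we obtain
$\kappa=\frac{d-1}{d+d_Y-2}$, which lies between $\frac12$ and $1$. We do not know whether $\kappa=1$ is allowed there. Because of the $\la^\e$ losses, our method says nothing
about logarithmic gains, and for large $q$ the bound of \cite{HST} remains stronger than \eqref{kappa}. Finally, the metric in Theorem~\ref{example} is not real analytic, and
our construction does not decide the question for analytic products.

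\end{document}
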